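\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fn}{\tilde f_{\rm near}}
\newcommand{\ff}{\tilde f_{\rm far}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Exact minimax rates and adaptation for density estimation from grouped data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We estimate a density from $n$ observations, each of which is a sum of $K\ge2$ independent draws from it. Duval and Kappus obtained adaptive rates up to logarithmic factors and left open whether these factors are needed. We determine the exact order of the minimax $L^2$-risk when the characteristic function lies between two envelopes of polynomial or exponential type, and we construct one estimator that attains all these rates. For ordinary smooth densities the logarithm is necessary, over the whole range of smoothness. For super smooth densities the previous rate can be improved for every exponent $\rho$, and the optimal rate changes form at $\rho=1$. A moment of any positive order suffices.
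\end{abstract}
\noindent{\bf Keywords.} Convolution root. Minimax lower bound. Adaptive estimation.\\
{\bf AMS Classification.} 62G07, 62G20, 62C20.

\section{Introduction}

\subsection{Model and motivation}

Fix an integer $K\geq2$ and let $X$ have a density $f\in L^2(\R)$. The data are
\[
Y_j=X_{j,1}+\dots+X_{j,K},\qquad j=1,\dots,n,
\]
where the $X_{j,k}$ are unobserved independent copies of $X$. Such data arise when measurements are pooled; see Linton and Whang (2002) and Delaigle and Zhou (2015). The characteristic function of $Y_j$ is $\phi=\phi_X^K$, so the task is to extract a $K$-th root of a function observed with noise.

Meister (2007) obtained minimax bounds when $\phi_X\ge0$, in which case the root is unambiguous. The work closest to ours is Duval and Kappus (2017), cited below as DK. They treat skewed densities by following the root continuously from the origin, as van Es et al.\ (2007) did for the logarithm in decompounding. They stop when the empirical characteristic function falls to a level of order $(\log n/n)^{1/2}$. Their upper and lower bounds for ordinary smooth densities differ by a power of $\log n$, and they suspected that the upper bound is the right one. Duval and Kappus (2019) adapted this cut-off rule to other inverse problems, again with a logarithmic loss. We know of no result that closes the gap.

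\subsection{Main results of the paper}

DK consider three classes, defined by two-sided bounds on $|\phi_X(u)|$ and a bound on $\E X^2$. Up to constants, and for large $u$, $|\phi_X(u)|$ lies between $u^{-b}$ and $u^{-\beta}$ in the class $\mathcal F$, lies between $u^{-b}e^{-\lambda u^\rho}$ and $u^{-\beta}$ in the class $\mathcal H$, and is of order $u^{(\rho-1)/2}e^{-\lambda u^\rho}$ in the class $\mathcal G$. We only assume a bound on $\E|X|^p$ for some $p\in(0,2]$, and we prove that the minimax rates are the following, for all $\beta>1/2$ and $\rho>0$.

\begin{center}\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|l|l|l|}
\hline
Class & Upper bound in DK & Lower bound in DK & Minimax rate\\
\hline
$\mathcal F$ & $(n/\log n)^{-\frac{2\beta-1}{2bK}}$ & $n^{-\frac{2\beta-1}{2bK}}$ if $\beta>1$ & $(n/\log n)^{-\frac{2\beta-1}{2bK}}$\\
$\mathcal H$ & $(\log n)^{-\frac{2\beta-1}{\rho}}$ & -- & $(\log n)^{-\frac{2\beta-1}{\rho}}$\\
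$\mathcal G$, $\rho<1$ & $n^{-\frac1K}(\log n)^{\frac1\rho}$ & -- & $n^{-\frac1K}(\log n)^{\frac1\rho-1}(\log\log n)^{\frac1K}$\\
$\mathcal G$, $\rho=1$ & $n^{-\frac1K}\log n$ & -- & $n^{-\frac1K}$\\
$\mathcal G$, $\rho>1$ & $n^{-\frac1K}(\log n)^{\frac1\rho}$ & -- & $n^{-\frac1K}(\log n)^{-(1-\frac1\rho)(1+\frac pK)}$\\
\hline
\end{tabular}
\end{center}

These rates are instances of one formula, \eqref{rate} below. It also covers two different exponential envelopes, a case that DK set aside. Theorem \ref{thm:low} is the lower bound. Theorem \ref{thm:ad} shows that a single estimator, which does not use the envelopes, attains the rate on every class.

Two arguments produce the exact logarithmic factors. First, an extra turn of $\phi$ around the origin multiplies $\phi_X$ by $e^{2\pi i/K}$ at all higher frequencies. DK used this rotation in their lower bound. We hide a single turn at a random location, which makes it harder to detect. Second, when $\phi$ decays faster than exponentially, the noise varies more slowly than the signal. Most of the noise can then be measured just after the signal has vanished, and subtracted.

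\subsection{Organization and some notation}

Section \ref{s:risk} presents a basic estimator, its risk bound, the rates and the lower bound. Section \ref{s:ad} gives the estimator that is optimal on all classes. Section \ref{s:disc} comments on the results and Section \ref{s:proofs} contains the proofs.

The $L^2(\R)$-norm is $\|\cdot\|$. We put
\[
\hat\phi(u)=\frac1n\sum_{j=1}^ne^{iuY_j},\qquad Z(u)=\sqrt n\,\big(\hat\phi(u)-\phi(u)\big).
\]
The positive constants $c,C$, and those implied by $\lesssim$ and $\asymp$, may depend on $K$, $p$ and the class considered, but not on $n$ or on the member of the class.

\section{Risk bounds and rates of convergence}\label{s:risk}

\subsection{Construction of the estimator}

Let $\psi:[0,\infty)\to\mathbb C$ be continuous, without zeros in $[0,m)$. We write $\psi^{1/K}$ for the continuous $K$-th root of $\psi$ on $[0,m)$ that takes the principal value at $0$, and we set
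\[
f[\psi,m](x)=\frac1\pi\,{\rm Re}\int_0^me^{-iux}\psi^{1/K}(u)\dd u .
\]
By Plancherel's formula,
\begin{equation}\label{planch}
\|f[\psi,m]-f\|^2=\frac1\pi\int_0^\infty\big|\psi^{1/K}\one_{[0,m)}-\phi_X\big|^2 .
\end{equation}
Our basic estimator is that of DK with the logarithm removed from the threshold:
\[
\hat f=f[\hat\phi,\hat m],\qquad \hat m=\inf\big\{u\ge0:|\hat\phi(u)|\le4n^{-1/2}\big\}\wedge n .
\]
Thresholds of order $n^{-1/2}$ go back to Neumann (1997) in deconvolution.

\subsection{Non asymptotic risk bounds}

For $u\geq0$ let
\[
\mu(u)=\min_{(u-1)_+\le v\le u}|\phi(v)|,\qquad \Pi_n(u)=\sum_{k=0}^{\lfloor u\rfloor}\exp\big(-n\mu(u-k)^2/32\big).
\]

\begin{theorem}\label{thm:risk}
Assume $\E|X|^p<\infty$ for some $p\in(0,2]$. For all $n\ge1$,
\[
\E\|\hat f-f\|^2\le C\int_0^\infty|\phi_X(u)|^2\min\Big\{1,\ \frac1{n|\phi(u)|^2}+\Pi_n(u)\Big\}\dd u+Cn^{-1/K},
\]
where $C$ depends only on $K$, $p$ and upper bounds for $\E|X|^p$ and $\|f\|$.
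\end{theorem}

The term $\Pi_n(u)$ accounts for the chance of stopping, or of following a wrong branch, before frequency $u$. Theorem 1 of DK concerns a deterministic cut-off $m$ and contains a term $mn^{-1/K}$. Here the cut-off is data driven, the factor $m$ is gone, and no $\log n$ is built into the bound.

\subsection{Rates of convergence}

Consider two envelopes on $[0,\infty)$,
\[
L(u)=(1+u)^{-b}e^{-\lambda u^\rho},\qquad U(u)=(1+u)^{-\beta}e^{-\gamma u^\sigma},\qquad L=O(U).
\]
Either $\lambda,\rho>0$ and $b\in\R$, or $\lambda=\rho=0$ and $b>1/2$. The same convention applies to $(\beta,\gamma,\sigma)$. For $a,A,M>0$ and $p\in(0,2]$, let $\mathcal E(L,U)$ be the class of densities such that
\[
aL(|u|)\le|\phi_X(u)|\le AU(|u|)\quad(u\in\R),\qquad \E|X|^p\le M .
\]
The classes $\mathcal F$, $\mathcal H$ and $\mathcal G$ correspond to $\rho=\sigma=0$, to $\rho>\sigma=0$, and to $L=U$ with $b=(1-\rho)/2$. DK write them without the factors $a$ and $A$. These factors have to be understood, since a finite variance forces $|\phi_X(u)|=1-O(u^2)$ near $0$.

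Define
\[
w(u)=(1+u)^{1-\sigma},\quad Q=U/L,\quad h=\min\{1,\,w\log(e+Q)\},\quad t=h^p\log(e+w).
\]
For large $n$, let $m_n$ be the largest solution of the first equation below, and set
\begin{equation}\label{rate}
nL(m_n)^{2K}=t(m_n),\qquad r_n=\int_{m_n}^\infty U(u)^2\dd u\asymp w(m_n)Q(m_n)^2\Big(\frac{t(m_n)}n\Big)^{1/K}.
\end{equation}
We call the pair $(L,U)$ \emph{matched} if $\lambda=\gamma$ and $\rho=\sigma>0$, and \emph{steep} if in addition $\rho>1$. We have $m_n\asymp(n/\log n)^{1/(2bK)}$ if $\rho=0$, and $m_n\asymp(\log n)^{1/\rho}$ otherwise. With $\delta_n=(\log n)^{1/\rho-1}$,
\begin{equation}\label{tn}
t(m_n)\asymp\begin{cases}
\log n&\text{if }\rho=0,\\
\log\log n&\text{if }\rho>0\text{ and }\sigma<1,\\
1&\text{if }\sigma\ge1\text{ and the pair is not steep},\\
\delta_n^p&\text{if the pair is steep and }b=\beta,\\
(\delta_n\log\log n)^p&\text{if the pair is steep and }b>\beta.
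\end{cases}
\end{equation}
Inserting this in \eqref{rate} gives the last column of the table in the introduction.

\begin{proposition}\label{prop}
If $(L,U)$ is not steep, then $\sup_{f\in\mathcal E(L,U)}\E_f\|\hat f-f\|^2=O(r_n)$.
\end{proposition}

\subsection{Minimax lower bound}

\begin{theorem}\label{thm:low}
For every pair $(L,U)$ and every $p\in(0,2]$ there are $a_0,A_0,M_0>0$ such that, for $a\le a_0$, $A\ge A_0$ and $M\ge M_0$,
\[
\liminf_{n\to\infty}\ r_n^{-1}\inf_{\bar f}\sup_{f\in\mathcal E(L,U)}\E_f\|\bar f-f\|^2>0 ,
\]
where $\bar f$ ranges over all estimators.
\end{theorem}

Some restriction on $a$, $A$ and $M$ is needed, because the class may otherwise be empty.

\section{Adaptive estimation}\label{s:ad}

For steep pairs we subtract the noise measured at an \emph{anchor} $s\ge0$. Let
\[
\tilde f_s=f[\hat\phi-\hat\phi(s),\,\tilde m],\qquad \tilde m=\min\{u\ge0:\hat\phi(u)=\hat\phi(s)\}\le s .
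\]
A good anchor lies where $|\phi|$ is far below $n^{-1/2}$, so we locate it by extrapolation. Let $n\ge16$, $D=(\log n)^{1/3}$, $\ell=\log\log n$, and
\[
v_k=\inf\{u\ge0:|\hat\phi(u)|\le e^{kD}n^{-1/2}\}\wedge n\quad(k=1,2),\qquad \hat\delta=(v_1-v_2)/D .
\]
If $\hat\delta\notin(0,1/\ell]$, put $f^\star=\hat f$. Otherwise define $f^\star$ as follows. The comparisons are in the manner of Lepski (1990).
\begin{enumerate}
\item Let $\hat s=2v_1-v_2+\frac p2\hat\delta\log(1/\hat\delta)$ and $\fn=\tilde f_{\hat s\vee0}$.
\item Let $s_j=(\hat s\vee 0)+2^j\hat\delta\ell$ for the integers $0\le j\le\ell$. Let $\hat\jmath$ be the smallest $j$ such that
\[
|\hat\phi(s_k)-\hat\phi(s_j)|\le8^k(\hat\delta\ell)^{p/2}n^{-1/2}\quad\text{for all }j<k\le\ell ,
\]
and put $\ff=\tilde f_{s_{\hat\jmath}}$.
\item Let $\tilde f=\fn$ if $\|\fn-\ff\|^2\le\ell^3\hat\delta(\hat\delta^p/n)^{1/K}$, and $\tilde f=\ff$ otherwise.
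\item Let $f^\star=\tilde f$ if $\|\tilde f-\hat f\|^2\le R_n:=e^Dn^{-1/K}$, and $f^\star=\hat f$ otherwise.
\end{enumerate}
The estimator $f^\star$ depends only on the data, $K$ and $p$.

\begin{theorem}\label{thm:ad}
For every pair $(L,U)$ and all $a,A,M>0$,
\[
\sup_{f\in\mathcal E(L,U)}\E_f\|f^\star-f\|^2=O(r_n).
\]
\end{theorem}

Together, Theorems \ref{thm:low} and \ref{thm:ad} show that $r_n$ is the minimax rate and that adaptation to the envelopes costs at most a constant factor on each class.

\section{Discussion}\label{s:disc}

If $\phi_X$ is known to be positive, the rate $n^{-(2\beta-1)/(2\beta K)}$ is attainable on $\mathcal F$ (Meister (2007); see also DK, Section 2.2). For $b=\beta$, the factor $(\log n)^{(2\beta-1)/(2\beta K)}$ is therefore exactly the price of not knowing the phase. It must be paid even when the smoothness is known.

Formula \eqref{rate} can be read as follows. The tail $\int_m^\infty U^2$ is carried by an interval of length $w$. If $w$ is large, a turn can be hidden in any of about $w$ unit windows, and finding it requires $n|\phi|^2\gtrsim\log w$. If $h$ is small, the class confines a perturbation of $\phi$ to a window of width $h$. The perturbation then affects observations of size $1/h$, whose probability is $O(h^p)$, and so it is easier to detect.

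Our results concern orders of magnitude. The constants are not optimized and depend on the class. The correction of Section \ref{s:ad} is an asymptotic device and is needed only for steep pairs. For all other pairs the simple estimator $\hat f$, which does not use $p$, is optimal. We have not studied the further gain that moments of order $p>2$ may bring for steep pairs.

\section{Proofs}\label{s:proofs}

\subsection{Preliminary results}

We use Talagrand's inequality in the form of Bousquet (2002). Let $S=\sup_\xi\sum_j\xi(Y_j)$, over a countable family of real centred functions with $|\xi|\le\kappa$ and $n{\rm Var}\,\xi(Y_1)\le v$. Then $\PP(S\ge\E S+\sqrt{2x(v+2\kappa\E S)}+\kappa x/3)\le e^{-x}$ for $x>0$. In particular,
\begin{equation}\label{bous}
\PP\big(S\ge2\E S+\sqrt{2vx}+\tfrac43\kappa x\big)\le e^{-x}.
\end{equation}
The next lemma collects standard consequences; see Neumann and Rei\ss{} (2009) for related bounds. Its constants depend on $K$, $p$ and upper bounds for $\E|X|^p$ and $\|f\|$.

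\begin{lemma}\label{lem:Z}
Let $u\in\R$ and $H,x>0$.
\begin{enumerate}
\item[(i)] For $k\ge1$, $\big(\E\sup_{|v|\le H}|Z(u+v)-Z(u)|^k\big)^{1/k}\le C_k(H^{p/2}+n^{-1/2})$.
\item[(ii)] $\PP(\sup_{[u,u+1]}|Z|\ge x)\le Ce^{-x^2/4}$.
\item[(iii)] If $I\subset\R$ has Lebesgue measure $T<\infty$, then $\PP(\int_I|Z|^2\ge9T)\le e^{-c\min(T,\sqrt n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\epsilon_j$ be independent random signs. We have $|e^{ix}-1|^2\le4|x|^p$. Hence, given the data, the process $v\mapsto n^{-1/2}\sum_j\epsilon_je^{ivY_j}$ has sub-Gaussian increments for the metric $2|v-v'|^{p/2}(n^{-1}\sum_j|Y_j|^p)^{1/2}$. Symmetrization, Dudley's entropy bound and Jensen's inequality show that the supremum has expectation $O(H^{p/2})$. Apply \eqref{bous} to the real and imaginary parts, with $\kappa=4n^{-1/2}$ and variance bound $4H^p\E|Y_1|^p$, and integrate the tail.

(ii) By (i) and $\E|Z(u)|^2\le1$, the supremum has bounded expectation. Changing one observation changes it by at most $2n^{-1/2}$. By the bounded differences inequality, it exceeds its mean by $y$ with probability at most $e^{-y^2/2}$. This gives (ii).

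(iii) Write $S=\|Z\|_{L^2(I)}$ as the supremum of ${\rm Re}\int_IgZ$ over a countable dense subset of the unit ball of $L^2(I)$. Then $\E S\le\sqrt T$, and we may take $\kappa=2\sqrt{T/n}$. Since $K\ge2$, we have $\|f^{*K}\|_\infty\le\|f\|^2$, so Plancherel's formula gives $\E|\int_Ig(u)e^{iuY_1}\dd u|^2\le2\pi\|f\|^2$. Now use \eqref{bous} with $x=c\min(T,\sqrt n)$ and $c$ small.
\end{proof}

\begin{lemma}\label{lem:root}
Let $\psi$ and $m$ be as in \eqref{planch}. Put $\Delta=\psi-\phi$ and $\tau=\inf\{u\ge0:|\Delta(u)|\ge|\phi(u)|/2\}$. Then
\begin{align}
|\psi^{1/K}-\phi_X|&\le|\phi_X|\,|\Delta|/|\phi|&&\text{on }[0,\tau\wedge m),\label{good}\\
|\psi^{1/K}\one_{[0,m)}-\phi_X|&\le2|\phi_X|+|\Delta|^{1/K}\one_{[0,m)}&&\text{on }[0,\infty).\label{bad}
\end{align}
\end{lemma}

\begin{proof}
On $[0,\tau\wedge m)$ the ratio $\psi/\phi$ stays in the disc $|z-1|<1/2$, on which the principal $K$-th root is $1$-Lipschitz. The product of $\phi_X$ and the principal root of $\psi/\phi$ is a continuous root of $\psi$ that is principal at $0$. It therefore equals $\psi^{1/K}$, which gives \eqref{good}. For \eqref{bad}, use $|\psi|^{1/K}\le|\phi_X|+|\Delta|^{1/K}$.
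\end{proof}

We also need some elementary facts on the envelopes. Call $g>0$ \emph{almost decreasing} if $g(v)\lesssim g(u)$ whenever $v\ge u$.
\begin{enumerate}
\item[(P1)] $L$, $U$ and $L/U$ are almost decreasing.
\item[(P2)] $\int_m^\infty U^2\asymp w(m)U(m)^2$ and $\int_0^mU^{-2}\lesssim w(m)U(m)^{-2}$.
\item[(P3)] For each $k$, $|U^{(k)}|\lesssim Uw^{-k}$ on $[1,\infty)$. Moreover $U(u)\asymp U(m)$ and $w(u)\asymp w(m)$ for $1\le m\le u\le m+3w(m)$.
\item[(P4)] If $m=m(n)$ satisfies $nL(m)^{2K}\asymp t(m)$, then $w(m)U(m)^2\asymp r_n$.
\item[(P5)] If the pair is not matched, $r_n\gtrsim n^{-1/K+c}$. If it is not steep, $r_n\gtrsim n^{-1/K}$.
\end{enumerate}
Properties (P1)--(P3) follow by computing logarithmic derivatives and using l'H\^opital's rule. In (P4), $m$ has the order given above for $m_n$, and $t(m)$ has the order \eqref{tn}. Thus $w(m)\asymp w(m_n)$ and $L(m)\asymp L(m_n)$. Since $|U'/U|\lesssim-L'/L$ at infinity, also $U(m)\asymp U(m_n)$.

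Property (P5) follows from \eqref{rate}. If $\rho=0$, then $w(m_n)\gtrsim n^c$. If $\rho>0$ and the pair is not matched, then $\log Q(m_n)\gtrsim m_n^\rho\asymp\log n$. If the pair is matched and $\rho\le1$, then $w$, $Q$ and $t$ are bounded below.

\subsection{Proof of Theorem \ref{thm:risk}}

Let $G(u)=|\hat\phi^{1/K}\one_{[0,\hat m)}-\phi_X|^2(u)$. Let $B_u$ be the event that some $v\in[0,u]$ satisfies $|\hat\phi(v)-\phi(v)|\ge|\phi(v)|/2$ or $|\hat\phi(v)|\le4n^{-1/2}$.

Cover $[0,u]$ by the intervals $[(u-k-1)_+,u-k]$, $0\le k\le\lfloor u\rfloor$. If $\sqrt n\mu(u-k)\ge8$ and $|Z|<\sqrt n\mu(u-k)/2$ on the $k$-th interval, that interval contains no such $v$. Lemma \ref{lem:Z}(ii) therefore gives $\PP(B_u)\le C\sum_ke^{-n\mu(u-k)^2/16}$. (If some $\sqrt n\mu(u-k)$ is less than $8$, this holds trivially with $C\ge e^4$.) Hence
\begin{equation}\label{PB}
\PP(B_u)^{1/2}\lesssim\min\{1,\Pi_n(u)\}.
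\end{equation}

\emph{Frequencies $u<n$.} By \eqref{good},
\[
\E[G(u)\one_{B_u^c}]\le|\phi_X(u)|^2\min\{1,(n|\phi(u)|^2)^{-1}\}.
\]
Let $\mathcal N=\{u\in[0,n]:|\phi(u)|\le n^{-1/2}\}$. Off $\mathcal N$ we have $n^{-1/K}\le|\phi_X(u)|^2$. For any event $B$, H\"older's inequality gives $\E[|Z(u)|^{2/K}\one_B]\le\PP(B)^{1/2}$. So \eqref{bad} yields
\[
\E[G(u)\one_{B_u}]\lesssim|\phi_X(u)|^2\,\PP(B_u)^{1/2}+n^{-1/K}\one_{\mathcal N}(u)\,\PP(\hat m>u)^{1/2}.
\]
The first term is controlled by \eqref{PB}. For the second, let $T(u)$ be the measure of $\mathcal N\cap[0,u]$. If $\hat m>u$, then $|Z|\ge3$ on this set. By Lemma \ref{lem:Z}(iii),
\begin{equation}\label{over}
\PP(\hat m>u)\le e^{-c\min(T(u),\sqrt n)}.
\end{equation}
Changing variables,
\[
\int_{\mathcal N}\PP(\hat m>u)^{1/2}\dd u\le\int_0^ne^{-c\min(T,\sqrt n)/2}\dd T\lesssim1 .
\]

\emph{Frequencies $u\ge n$.} Here $G(u)=|\phi_X(u)|^2$. Since $\sum_{k<n}\mu(u-k)^2\le\int_0^\infty|\phi|^2\le\pi\|f\|^2$, some $k<n$ satisfies $n\mu(u-k)^2\le\pi\|f\|^2$. Thus $\Pi_n(u)\gtrsim1$.

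Integrating these bounds in \eqref{planch} proves the theorem.\hfill$\Box$

\subsection{Rates of convergence: proof of Proposition \ref{prop}}

Let $\Lambda$ be a large constant and let $m$ solve $nL(m)^{2K}=\Lambda\log(e+w(m))$. The pair is not steep, so $h\asymp1$ and (P4) applies to $m$. Write $w=w(m)$ and $x(u)=U(u)/U(m)$. For $u\le m$, (P1) gives $x(u)\ge c$ and $L(u)\ge cL(m)x(u)$. As $K\ge2$,
\[
n\mu(u)^2\ge cnL(u)^{2K}\ge c\Lambda\log(e+w)\,x(u)^4,
\]
with $c$ independent of $\Lambda$. In particular $(n|\phi(u)|^2)^{-1}\lesssim x(u)^{-4}$.

We have $yl\ge l+y/2$ for $y\ge2$ and $l\ge1$. So, for $\Lambda$ large enough,
\[
e^{-n\mu(u)^2/32}\le(e+w)^{-1}e^{-cx(u)^4}\lesssim(e+w)^{-1}x(u)^{-6},\qquad u\le m.
\]
By (P1) and (P2), $\sum_{k\le u}x(u-k)^{-2}\lesssim1+\int_0^mx^{-2}\lesssim1+w$. Since $x(u-k)\gtrsim x(u)$, we get $\Pi_n(u)\lesssim x(u)^{-4}$ for $u\le m$. Theorem \ref{thm:risk} now gives
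\[
\E\|\hat f-f\|^2\lesssim U(m)^2\int_0^mx^{-2}+\int_m^\infty U^2+n^{-1/K}\lesssim wU(m)^2+n^{-1/K}.
\]
This is $O(r_n)$ by (P4) and (P5).\hfill$\Box$

\subsection{Lower bound: proof of Theorem \ref{thm:low}}

We test one hypothesis against a mixture, as in the detection of a signal at an unknown location (Ingster and Suslina (2003)). The following form of the second moment computation does not require orthogonality.

\begin{lemma}\label{lem:chi}
Let $q_0>0$ and $q_1,\dots,q_N$ be densities, and let $\Gamma_{jk}=n\int(q_j-q_0)(q_k-q_0)/q_0$. If the matrix $\Gamma$ has operator norm at most $\nu>0$, then
\[
\chi^2\Big(\frac1N\sum_{j=1}^Nq_j^{\otimes n},\,q_0^{\otimes n}\Big)\le\frac{e^\nu-1}N .
\]
\end{lemma}

\begin{proof}
We have $1+\Gamma_{jk}/n=\int q_jq_k/q_0\ge0$. The divergence equals $N^{-2}\sum_{j,k}((1+\Gamma_{jk}/n)^n-1)$, which is at most $N^{-2}\sum_{j,k}(e^{\Gamma_{jk}}-1)$. The norm bound gives $|\Gamma_{jk}|\le\nu$, $\sum_{j,k}\Gamma_{jk}\le N\nu$ and $\sum_{j,k}\Gamma_{jk}^2\le N\nu^2$. Conclude with $e^x-1\le x+x^2(e^\nu-1-\nu)/\nu^2$, valid for $|x|\le\nu$.
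\end{proof}

Let $\kappa>0$ be a small constant, fixed in Step 3, and let $m$ solve $nL(m)^{2K}=\kappa t(m)$. Then $m\to\infty$, and we take $n$ large. In this proof $w$, $h$ and $Q$ denote the values at $m$, and $\eps=L(m)^K$. Until $\kappa$ is fixed, the constants do not depend on it.

Fix a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. The function
\[
B_0(u)=\zeta\Big(\frac{u-m}w\Big)\,\zeta\Big(3-\frac{u-m}w\Big)
\]
is supported in $[m,m+3w]$ and equals $1$ on $J=[m+w,m+2w]$.

\paragraph{Step 1: the amplitudes.}
Put $\beta_0=\beta$ if $\sigma=0$, and $\beta_0=1$ otherwise. Let $N=\max(1,\lfloor w\rfloor)$. We construct complex functions $S_0,\dots,S_N$, smooth on $(0,\infty)$, with the following properties.
\begin{enumerate}
\item[(a)] $S_j=U$ on $[0,4]$, and $L\lesssim|S_j|\lesssim U$ everywhere.
\item[(b)] On each $I_l=[2^l,2^{l+1}]$, $l\ge0$, we have $\sup_{I_l}|S_j^{(k)}|+\int_{I_l}|S_j^{(k+1)}|\lesssim2^{-l\beta_0}$ for $0\le k\le4$.
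\item[(c)] For $j\ge1$, the functions $S_j^K-S_0^K$ are supported in non-overlapping intervals of length $O(h)$. Their $k$-th derivatives are $O(\eps h^{-k})$ for $0\le k\le2$.
\item[(d)] For $j\ge1$, $|S_j-S_0|\gtrsim U$ on $[m+3w,\infty)$.
\end{enumerate}

\emph{Case $\sigma<1$.} Here $w\ge1$ and $h=1$. With $u_j=m+w+j-1$, set
\[
S_0=(1-B_0)U+B_0L(m),\qquad S_j(u)=S_0(u)\exp\big(2\pi i\,\zeta(u-u_j)/K\big).
\]
Property (a) follows from (P1) and (P3). By (P3), $|S_0^{(k)}(u)|\lesssim U(u)w(u)^{-k}$ for $u\ge1$, which gives (b) for $S_0$. The derivatives of the exponential factor are bounded and supported in one unit interval, so (b) also holds for $S_j$. The difference $S_j^K-S_0^K$ equals $\eps(e^{2\pi i\zeta(u-u_j)}-1)$ on $[u_j,u_j+1]\subset J$ and vanishes elsewhere, which is (c). Finally $S_0=U$ and $S_j=e^{2\pi i/K}U$ beyond $m+3w$, which is (d).

\emph{Case $\sigma\ge1$.} Here $w\le h\le1$ and $N=1$. We put a narrow turn into $S_0$ and undo it with a wider perturbation. Set
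\[
S_0(u)=U(u)\,Q^{-B_0(u)}\exp\Big(\frac{2\pi i}K\zeta\Big(\frac{u-m}w-1\Big)\Big),
\]
\[
B_1(u)=\zeta\Big(1+\frac{u-m}{c_1h}\Big)\,\zeta\Big(1+\frac{m+3w-u}{c_1h}\Big),
\]
with a small constant $c_1\in(0,1)$. Then $L\lesssim|S_0|\lesssim U$ by (P1). Moreover $|S_0|^K\asymp\eps$ on $J$, and $S_0^K>0$ off $J$.

On $[m,m+4]$ we have $|U'/U|\le C/w$. If $Cc_1\le1$, the definition of $h$ shows that on the support of $B_1$
\[
U(u)\gtrsim U(m)e^{-Cc_1h/w}\ge U(m)/(e+Q)\gtrsim L(m).
\]
Hence $|S_0|^K\gtrsim\eps$ on this support. Choose a constant $C_1$ such that $C_1\eps\ge2\sup_J|S_0|^K$, and put $\Phi=S_0^K+C_1\eps B_1$. Since $B_1=1$ on $J$, we have ${\rm Re}\,\Phi>0$ and $|\Phi|\asymp|S_0|^K$ everywhere. Let $S_1$ be the principal $K$-th root of $\Phi$.

Properties (a) and (c) are now immediate. Beyond $m+3w$ we have $S_1>0$ and $S_0=e^{2\pi i/K}U$, which gives (d). The quantities $|\log Q|$, $1/w$ and $1/h$ are bounded by a power of $m$. For $k\le5$ and $u\ge1$, the ratios $S_0^{(k)}/S_0$ and $\Phi^{(k)}/\Phi$ are therefore $O(u^C)$. Thus $|S_j^{(k)}(u)|\lesssim u^CU(u)$ for $j=0,1$, which implies (b).

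\paragraph{Step 2: the densities.}
Let $g$ be the convolution of $\frac3{2\pi}(\sin x/x)^4$, the band-limited density used by DK, with $\frac12e^{-|x|}$. Then $g(x)\asymp(1+x^4)^{-1}$. Its Fourier transform is positive on $(-4,4)$ and zero elsewhere.

If $\sigma=0$ and $\beta\le1$, the $S_j$ are not integrable. We obtain bounded inverse transforms by inserting an oscillating phase, as in the classical examples of Hardy and Littlewood (Zygmund (1959), Chapter V). As $\beta_0>1/2$, we can choose $\alpha\in(0,1)$ with $\alpha>2-2\beta_0$. For $u\ge0$ put
\[
\theta(u)=\zeta(u-4)u^\alpha,\qquad T_j(u)=\zeta(u-1)e^{i\theta(u)}S_j(u),\qquad T_j(-u)=\overline{T_j(u)}.
\]
By (b), $T_j$ and its first four derivatives belong to $L^2$. We claim that the inverse Fourier transform $\check T_j$, which is real, satisfies
\begin{equation}\label{decay}
|\check T_j(x)|\lesssim(1+x^4)^{-1}\quad\text{almost everywhere}.
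\end{equation}

Van der Corput's lemma (Stein (1993), Section VIII.1.2) states that if a real smooth phase $\vartheta$ satisfies $|\vartheta''|\ge z>0$ on an interval $I$, then $|\int_Ie^{i\vartheta}F|\le Cz^{-1/2}(\sup_I|F|+\int_I|F'|)$. For $u\ge8$ and $k\in\{0,4\}$ we have $T_j^{(k)}=e^{i\theta}F$, where $F=(\frac{\rm d}{{\rm d}u}+i\theta')^kS_j$. The derivatives of $\theta$ are bounded and of bounded variation, so (b) gives $\sup_{I_l}|F|+\int_{I_l}|F'|\lesssim2^{-l\beta_0}$. For $l\ge3$ we also have $|\theta''|\asymp2^{l(\alpha-2)}$ on $I_l$. Therefore
\[
\sup_x\Big|\int_{I_l}e^{-iux}T_j^{(k)}(u)\dd u\Big|\lesssim2^{l(1-\alpha/2-\beta_0)}.
\]
This is summable in $l$, and $[0,8]$ contributes $O(1)$. So $\check T_j(x)$ and $x^4\check T_j(x)$ are bounded, which proves \eqref{decay}.

For a small constant $\eta>0$, define
\[
f_j(x)=\Big(1-\frac{h^p}2\Big)g(x)+\frac{h^p}2\,hg(hx)+\eta\check T_j(x).
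\]
By \eqref{decay}, we can choose $\eta$ such that
\begin{equation}\label{minor}
f_j(x)\ge\tfrac14g(x)+\tfrac12h^{p+1}g(hx).
\end{equation}
Since $\int\check T_j=T_j(0)=0$, each $f_j$ is a density. Its $p$-th absolute moment is $O(1)$. The Fourier transforms of its three terms are nonnegative on $[0,4]$. The first is bounded below on $[0,2]$ and the third on $[2,4]$. For $u\ge4$ the Fourier transform of $f_j$ is $\eta e^{i\theta}S_j$. By (a), all the $f_j$ belong to $\mathcal E(L,U)$ for suitable constants $a_0$, $A_0$ and $M_0$.

\paragraph{Step 3: the testing problem.}
Let $q_j=f_j^{*K}$. Use the second term of \eqref{minor} for one factor and the first term for the others. Since $h\le1$,
\[
q_0(x)\gtrsim h^{p+1}\inf_{|y|\le1}g(h(x-y))\gtrsim\frac{h^{p+1}}{1+(hx)^4}.
\]
The Fourier transform $\Psi_j$ of $q_j-q_0$ equals $\eta^Ke^{iK\theta}(S_j^K-S_0^K)$ on $[0,\infty)$. For $\xi\in\R^N$, Plancherel's formula and (c) give
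\[
\int\frac{\big(\sum_j\xi_j(q_j-q_0)\big)^2}{q_0}\lesssim h^{-p-1}\sum_j\xi_j^2\big(\|\Psi_j\|^2+h^4\|\Psi_j''\|^2\big)\lesssim\eps^2h^{-p}\sum_j\xi_j^2 .
\]
The matrix of Lemma \ref{lem:chi} thus has norm at most $Cn\eps^2h^{-p}=C\kappa\log(e+w)$. Fix $\kappa$ so small that this is at most $\log(1+N)$. The $\chi^2$-divergence is then at most $1$. So the total variation distance between $q_0^{\otimes n}$ and the mixture is at most $1/2$.

By (d) and (P2)--(P4), $s=\min_{j\ge1}\|f_j-f_0\|$ satisfies $s^2\gtrsim\int_{m+3w}^\infty U^2\asymp r_n$. Given an estimator $\bar f$, let $B=\{\|\bar f-f_0\|\ge s/2\}$. Then $\PP_{f_0}(B)+N^{-1}\sum_{j\ge1}\PP_{f_j}(B^c)\ge1/2$. On $B^c$ we have $\|\bar f-f_j\|\ge s/2$ for all $j\ge1$. Hence $\max_j\E_{f_j}\|\bar f-f_j\|^2\ge s^2/16$.\hfill$\Box$

\subsection{Adaptive estimation: proof of Theorem \ref{thm:ad}}

Throughout, $n$ is large. For matched pairs we write $\delta=\delta_n$ and $Q_n=(\log n)^{(b-\beta)/\rho}$, so that $Q(u)\asymp Q_n$ whenever $u\asymp m_n$. We begin with a pathwise bound for anchored estimators.

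\begin{lemma}\label{lem:anchor}
Let the pair be steep and let $H\in[\delta,1]$. Put $\eps=H^{p/2}n^{-1/2}$, define $m=m(H)$ by $L(m)^K=\eps$, and let
\[
W_H=1+\sup_{u\in\R}\frac{|Z(u)-Z(m)|}{H^{p/2}(1+|u-m|/H)^2}.
\]
Then $\E W_H^k\le C_k$ for all $k\ge1$. Suppose that $s\ge0$ and $V\ge W_H$, both possibly random, satisfy
\begin{equation}\label{anch}
s\le m+HV,\qquad|\hat\phi(s)-n^{-1/2}Z(m)|\le\eps V .
\end{equation}
Then $\|\tilde f_s-f\|^2\lesssim V^6(H+\delta Q_n^2)(H^p/n)^{1/K}$.
\end{lemma}

\begin{proof}
Split the supremum according to $2^j\le1+|u-m|/H<2^{j+1}$. Lemma \ref{lem:Z}(i) bounds the $L^k$-norm of $W_H$ by $1+C_k\sum_{j\ge0}4^{-j}(2^{jp/2}+(nH^p)^{-1/2})$, which is $O(1)$.

We apply Lemma \ref{lem:root} to $\psi=\hat\phi-\hat\phi(s)$ with cut-off $\tilde m$. Put $y(u)=(m-u)_+/\delta$. We have
\[
\Delta(u)=n^{-1/2}\big(Z(u)-Z(m)\big)-\big(\hat\phi(s)-n^{-1/2}Z(m)\big).
\]
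From \eqref{anch} and $\delta\le H$ it follows that
\begin{equation}\label{Delta}
|\Delta(u)|\lesssim\eps V^3(1+y(u))^2,\qquad0\le u\le s .
\end{equation}
For $u\le m$ we have $m^\rho-u^\rho\ge m^{\rho-1}(m-u)$, and $m^{\rho-1}\asymp1/\delta\to\infty$. The polynomial factor of $L$ has a bounded logarithmic derivative. Hence
\begin{equation}\label{grow}
L(u)\ge\eps^{1/K}e^{cy(u)},\qquad0\le u\le m .
\end{equation}

Since $\psi(\tilde m)=0$, we have $\tau\le\tilde m\le s$. Let $\tau'=\tau\wedge m$. By \eqref{good}, \eqref{Delta} and \eqref{grow}, the contribution of $[0,\tau')$ to \eqref{planch} is at most
\[
C\int_0^{\tau'}|\Delta|^2L^{-2(K-1)}\lesssim V^6\eps^{2/K}\delta\int_0^\infty(1+y)^4e^{-cy}\dd y\lesssim V^6\delta\eps^{2/K}.
\]

With $y'=y(\tau')$ we have $L(\tau')^K\lesssim\eps V^3(1+y')^2$. This is trivial if $\tau'=m$. Otherwise it follows from $|\phi(\tau)|\le2|\Delta(\tau)|$. Comparing with \eqref{grow}, and using $e^{cy}\gtrsim(1+y)^5$, we get $1+y'\lesssim V$ and then $L(\tau')^K\lesssim\eps V^5$. By (P1) and (P2),
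\[
\int_{\tau'}^\infty|\phi_X|^2\lesssim\delta(1+y')U(\tau')^2\lesssim\delta VQ_n^2L(\tau')^2\lesssim V^6\delta Q_n^2\eps^{2/K}.
\]
Finally, $[\tau',\tilde m]$ has length at most $\delta y'+HV\lesssim HV$, and $|\Delta|\lesssim\eps V^5$ on it. So $\int_{\tau'}^{\tilde m}|\Delta|^{2/K}\lesssim V^6H\eps^{2/K}$. Inequality \eqref{bad} completes the proof.
\end{proof}

\paragraph{Step 1: pairs that are not matched.}
By construction, $\|f^\star-\hat f\|^2\le R_n$ always holds. If the pair is not matched, then $R_n\lesssim r_n$ by (P5), and Proposition \ref{prop} gives the result.

\paragraph{Step 2: the extrapolation.}
From now on the pair is matched. Let $\Omega=\{\sup_{[0,n]}|Z|\le\log n\}$. By Lemma \ref{lem:Z}(ii), $\PP(\Omega^c)=o(n^{-2})$.

Define $u_n$ by $L(u_n)^K=n^{-1/2}$, and put $d=(K\lambda\rho u_n^{\rho-1})^{-1}$. Then $d\asymp\delta$ and $d/u_n\asymp1/\log n$. Since $D^2=o(\log n)$, Taylor's formula gives
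\begin{equation}\label{taylor}
\log\big(\sqrt n\,L(u_n+zd)^K\big)=-z+o(1)\quad\text{uniformly in }|z|\le3D .
\end{equation}
Let $\omega=1$ if $b=\beta$, and $\omega=\ell$ if $b>\beta$. In the same range, $\log(\sqrt n|\phi(u_n+zd)|)=-z+O(\omega)$. By (P1), $\sqrt n|\phi|\gtrsim e^{3D}$ on $[0,u_n-3Dd]$. As $\log n=o(e^D)$ and $\omega=o(D)$, we obtain on $\Omega$
\begin{equation}\label{vk}
v_k=u_n-kDd+O(\omega d)\quad(k=1,2),\qquad\hat\delta=d\,\big(1+O(\omega/D)\big).
\end{equation}

If $\rho\le1$, then $\hat\delta\gtrsim1$ on $\Omega$, so $f^\star=\hat f$ there. Thus $\E\|f^\star-\hat f\|^2\le R_n\PP(\Omega^c)$, and Proposition \ref{prop} again gives the result.

It remains to treat steep pairs. In Steps 3 and 4 we work on $\Omega$, where $0<\hat\delta\le1/\ell$. By \eqref{taylor}, $m(H)=u_n+\frac p2d\log(1/H)+o(d)$ for $H\in[\delta,1]$. Since $\log(1/d)=O(\ell)=o(D)$, \eqref{vk} gives $\hat s=u_n+\frac p2d\log(1/d)+O(\omega d)>0$. Therefore
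\begin{equation}\label{shat}
\hat s=m(\delta)+O(\omega\delta),\qquad\hat s=m(\delta\ell)+O(\delta\ell).
\end{equation}
Recall also that $r_n\asymp\delta Q_n^2((\omega\delta)^p/n)^{1/K}$. We write $W=W_\delta+W_{\delta\ell}$.

\paragraph{Step 3: the far anchor.}
Take $H=\delta\ell$, with $m$ and $\eps$ as in Lemma \ref{lem:anchor}. For $v\ge0$ we have $|\phi(m+v)|\lesssim Q_n^K\eps e^{-cv/\delta}$, and $Q_n\le e^{C\ell}$. By \eqref{shat}, there is thus a constant integer $j_0$ such that $|\phi(s_j)|\lesssim\eps$ for $j\ge j_0$. Also $|s_j-m|\lesssim2^jH$ for all $j$. Hence
\begin{equation}\label{sj}
|\hat\phi(s_j)-n^{-1/2}Z(m)|\lesssim4^jW\eps,\qquad j\ge j_0 .
\end{equation}
The thresholds that define $\hat\jmath$ are of order $8^k\eps$. So every index $j\ge j_0$ with $2^j\ge CW$ passes the test, and $2^{\hat\jmath}\lesssim W$. This bound also holds if no such index is at most $\ell$, because $\hat\jmath\le\ell$.

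If $\hat\jmath\ge j_0$, we apply \eqref{sj} to $\hat\jmath$. If $\hat\jmath<j_0$, we combine \eqref{sj} for $j_0$ with the test for $k=j_0$. In both cases \eqref{anch} holds for $s=s_{\hat\jmath}$ with $V=CW^3$. Lemma \ref{lem:anchor} gives
\begin{equation}\label{far}
\|\ff-f\|^2\lesssim W^{18}\,\delta(\ell+Q_n^2)\Big(\frac{(\delta\ell)^p}n\Big)^{1/K}\lesssim
\begin{cases}W^{18}r_n&\text{if }b>\beta,\\ W^{18}\ell^2r_n&\text{if }b=\beta.\end{cases}
\end{equation}

\paragraph{Step 4: the choice between the anchors.}
If $b>\beta$, then $\|\tilde f-\ff\|^2\le\ell^3\hat\delta(\hat\delta^p/n)^{1/K}\lesssim r_n$, because $Q_n$ is a positive power of $\log n$.

If $b=\beta$, then \eqref{shat} gives $|\phi(\hat s)|\lesssim\delta^{p/2}n^{-1/2}$. So \eqref{anch} holds for $s=\hat s$ with $H=\delta$ and $V=CW$, and $\|\fn-f\|^2\lesssim W^6r_n$. If $\fn$ is rejected, then $\ell^3r_n\lesssim\|\fn-\ff\|^2\lesssim W^{18}\ell^2r_n$. This forces $\ell\lesssim W^{18}$, and \eqref{far} yields $\|\ff-f\|^2\lesssim W^{54}r_n$.

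In all cases,
\begin{equation}\label{tilde}
\|\tilde f-f\|^2\lesssim W^{54}r_n\quad\text{on }\Omega .
\end{equation}

\paragraph{Step 5: the comparison with $\hat f$.}
Since $\rho>1$, we have $|\phi|\le n^{-1/2}$ on $[\log n,\infty)$. By \eqref{over}, the event $\Omega'=\Omega\cap\{\hat m\le2\log^2n\}$ has probability $1-o(n^{-2})$.

Let $\eta_n=n^{-1/2}\log n$, and let $u_*\le\log n$ be the first frequency at which $|\phi|=8\eta_n$. On $\Omega'$, \eqref{good} applies to $\hat\phi$ on $[0,u_*)$ and bounds the error there by $\eta_n^{1/K}$. Moreover
\[
\int_{u_*}^\infty|\phi_X|^2\lesssim U(u_*)^2\lesssim(\log n)^CL(u_*)^2\lesssim(\log n)^C\eta_n^{2/K}.
\]
With \eqref{bad}, this gives $\|\hat f-f\|^2\le(\log n)^Cn^{-1/K}\le R_n/4$ on $\Omega'$.

If $f^\star\ne\tilde f$ on this event, then $\|\tilde f-\hat f\|^2>R_n$, so that $\|\tilde f-f\|\ge\sqrt{R_n}/2\ge\|\hat f-f\|$. Thus $\|f^\star-f\|\le\|\tilde f-f\|$ on $\Omega'$. Off $\Omega'$ we use $\|f^\star-f\|^2\lesssim R_n+\|\hat f\|^2+\|f\|^2\lesssim n$. By \eqref{tilde} and the moment bound of Lemma \ref{lem:anchor},
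\[
\E\|f^\star-f\|^2\lesssim r_n\,\E W^{54}+o(n^{-1})\lesssim r_n ,
\]
uniformly over $\mathcal E(L,U)$.\hfill$\Box$

\begin{thebibliography}{99}\small
\bibitem{B} Bousquet, O. (2002). A Bennett concentration inequality and its application to suprema of empirical processes. \emph{C. R. Math. Acad. Sci. Paris} 334.
\bibitem{DZ} Delaigle, A. and Zhou, W.-X. (2015). Nonparametric and parametric estimators of prevalence from group testing data with aggregated covariates. \emph{J. Amer. Statist. Assoc.} 110.
\bibitem{DK} Duval, C. and Kappus, J. (2017). Nonparametric adaptive estimation for grouped data. \emph{J. Statist. Plann. Inference} 182. arXiv:1606.01117.
\bibitem{DK2} Duval, C. and Kappus, J. (2019). Adaptive procedure for Fourier estimators: application to deconvolution and decompounding. \emph{Electron. J. Stat.} 13. arXiv:1802.05104.
\bibitem{IS} Ingster, Yu. I. and Suslina, I. A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.
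\bibitem{L} Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35.
\bibitem{LW} Linton, O. and Whang, Y.-J. (2002). Nonparametric estimation with aggregated data. \emph{Econometric Theory} 18.
\bibitem{M} Meister, A. (2007). Optimal convergence rates for density estimation from grouped data. \emph{Statist. Probab. Lett.} 77.
\bibitem{N} Neumann, M. H. (1997). On the effect of estimating the error density in nonparametric deconvolution. \emph{J. Nonparametr. Statist.} 7.
\bibitem{NR} Neumann, M. H. and Rei\ss, M. (2009). Nonparametric estimation for L\'evy processes from low-frequency observations. \emph{Bernoulli} 15.
\bibitem{S} Stein, E. M. (1993). \emph{Harmonic Analysis}. Princeton University Press.
\bibitem{vE} van Es, B., Gugushvili, S. and Spreij, P. (2007). A kernel type nonparametric density estimator for decompounding. \emph{Bernoulli} 13.
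\bibitem{Zy} Zygmund, A. (1959). \emph{Trigonometric Series}, 2nd ed. Cambridge University Press.
\end{thebibliography}

\end{document}
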